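\documentclass[12pt, a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{$R$-equivalence on rationally simply connected varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pirutka proved that on a smooth rationally simply connected variety over the function field of a complex curve, or over $\mathbb C((t))$, all rational points are $R$-equivalent and all zero-cycles of degree zero are rationally trivial. We give a short proof of this theorem. It uses no reducible stable curves and quotes no theorem on degenerations of rationally connected varieties. The chain joining two points is read off a Newton polygon. We also obtain the application to complete intersections in $\mathbb P^n$ by a direct computation, which needs no smoothness and improves the bound $\sum d_i^2\leq n+1$ to $\sum d_i^2\leq n+2$.
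\end{abstract}

\section{Introduction}

For a projective variety $X$ over a field $k$, Manin's \textit{$R$-equivalence} \cite{Man} is the smallest equivalence relation on $X(k)$ which identifies $f(0)$ and $f(\infty)$ for every $k$-morphism $f:\mathbb P^1_k\to X$. We write $X(k)/R=1$ when there is exactly one class. A related invariant is $A_0(X)$, the group of zero-cycles of degree zero modulo rational equivalence. We study them for varieties with many rational curves, in the following sense. All fields in this paper have characteristic zero, and all varieties are integral.

\begin{df}
A geometrically integral projective $k$-variety is \textit{rationally connected} if, over every algebraically closed extension of $k$, a general pair of its points lies on a rational curve.
\end{df}

De Jong and Starr \cite{dJS} had the idea of requiring that the rational curves through two points should themselves form a rationally connected variety. We use the version of their notion given in \cite[1.3]{Pi}; the notation is recalled in section \ref{s2}.

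\begin{df}\label{rsc}
A geometrically integral projective $k$-variety $X$ is \textit{$k$-rationally simply connected} if, for all large $e$, the space $\bar M_{0,2}(X,e)$ has a geometrically irreducible component $M$ such that $M$ meets $M_{0,2}(X,e)$, the morphism $ev_2:M\to X\times X$ is dominant, and its general fibre is rationally connected.
\end{df}

Our purpose is to give a simple proof of the main result of \cite{Pi}.

\begin{theo}[Pirutka]\label{main}
Suppose that $k$ is the function field of a complex curve or that $k=\mathbb C((t))$. On a $k$-rationally simply connected variety $X$, any two smooth $k$-points are $R$-equivalent. If $X$ is smooth, then
\begin{itemize}
\item[(i)] $X(k)/R=1$;
\item[(ii)] $A_0(X)=0$.
\end{itemize}
\end{theo}

Smoothness is left implicit in the statement of \cite[1.4]{Pi}. The proof there uses it, since it applies to $M\to X\times X$ results on fibrations over a smooth base. It cannot be omitted: both (i) and (ii) fail for a nodal cubic satisfying Definition \ref{rsc} (Remark \ref{node}).

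With the help of \cite{dJS}, Pirutka deduces (i) and (ii) for smooth complete intersections with $\sum d_i^2\leq n+1$. She also records an elementary argument of Starr for $\sum d_i^2\leq n$ (\cite[1.5 and 4.3]{Pi}). Adding one unknown to Starr's equations gives more than either statement:

\begin{prop}\label{ci}
Let $k$ be as in Theorem \ref{main}, and let $X\subset\mathbb P^n_k$ be a nonempty closed subscheme defined by forms of positive degrees $d_1,\ldots,d_r$. If $\sum d_i^2\leq n+2$, then $X(k)/R=1$ and $A_0(X)=0$.
\end{prop}

Let us compare our proof of the theorem with the original one. Both find a rational point of $M$ above a given pair $(P,Q)$ and turn it into a chain of rational curves. Both use resolution of singularities and the existence of rational points on rationally connected $k$-varieties (\cite{GHS}, \cite[7.5]{CT}). These are the only deep results we need.

The first difficulty is that a $k$-point of $M$ may represent a reducible curve, given only over $\bar k$. In \cite[\S2]{Pi} this is overcome by following the Galois action on the tree of components and descending their images, normalisations and intersection points, or alternatively by a theorem on gerbes. We take the point on a resolution of $M$ instead. It then moves along an arc into the locus of irreducible curves, where descent is just Hilbert's Theorem 90, and one substitution in a polynomial brings us back to $k$.

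The second difficulty is that the fibre over $(P,Q)$ may be degenerate. For this, \cite[\S3]{Pi} invokes the theorem of Hogadi and Xu \cite{HX}, which rests on methods of the minimal model program. As alternatives it offers Koll\'ar's theorem \cite{Ko99} over $\mathbb C((t))$ and, over a function field, a sketch after \cite{Sta} which uses a family of complete intersection curves on a model of $X\times X$. We keep the idea of that sketch, which is to apply \cite{GHS} over Puiseux series and specialize (see also \cite{GHMS}). The models and the family are replaced by the compositum of two fields. Over $\mathbb C((t))$ we simply pass to a limit.

What is new is thus the shorter route, and not the statements of the lemmas. Hassett \cite[4.10]{Ha} explains the case of two general points and indicates that the others require a specialization argument. Lemma \ref{newton} is a case of the specialization of $R$-equivalence (\cite{Mad}, \cite{Ko04}), and Newton polygons are a classical way to compute limits of curves. Lemma \ref{lift} is known in greater generality; see \cite{HX} and the theorem of de Jong stated in \cite[1.4]{St06}. We prove all the lemmas directly. Let us also mention that recent preprints (\cite{Wu}, \cite[1.4]{IH}) treat assertion (ii) for all smooth rationally connected varieties, by way of much harder results on one-cycles.

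Section \ref{s2} produces $R$-equivalences from rational points of a smooth family of stable curves. Theorem \ref{main} is proved in section \ref{s3}, and Proposition \ref{ci} in section \ref{s4}.

\section{Rational points on a smooth family of curves}\label{s2}

\subsection{The moduli space $\bar M_{0,2}(X,e)$}

In this section $k$ is any field of characteristic zero, and $X\subset \mathbb P^n_k$ is a projective variety with an ample divisor $H$. We write $\bar M_{0,2}(X,e)$ for the coarse moduli space of two-pointed stable maps to $X$ of genus zero and of degree $e>0$ with respect to $H$. It is a projective $k$-scheme \cite[Thm.~50]{AK}. Its points over an algebraically closed extension of $k$ are the isomorphism classes of such maps over that field, compatibly with $k$-automorphisms of the field. The images of the marked points define $ev_2:\bar M_{0,2}(X,e)\to X\times X$.

We only look at the maps with irreducible source, which form an open subset $M_{0,2}(X,e)$. Placing the marked points at $0$ and $\infty$, we see that a geometric point of $M_{0,2}(X,e)$ is a morphism $f:\mathbb P^1\to X$ of degree $e$, taken up to the substitutions $z\mapsto \lambda z$. The goal of this section is the following statement.

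\begin{prop}\label{family}
Let $Y$ be a smooth $k$-variety and $\pi:Y\to \bar M_{0,2}(X,e)$ a morphism whose image meets $M_{0,2}(X,e)$. If $y\in Y(k)$ and $ev_2(\pi(y))=(P,Q)$, then $P$ and $Q$ are $R$-equivalent.
\end{prop}

\subsection{A lemma about Newton polygons}\label{poly}

Let $K$ be an extension of $k$. Consider a polynomial with vector coefficients
$$f(z)=a_pz^p+\cdots+a_qz^q,\qquad a_i\in K^{n+1},\quad a_p\neq0,\quad a_q\neq 0,$$
which satisfies the homogeneous equations of $X$ identically in $z$. It defines a rational map, hence a morphism, $\mathbb P^1_K\to X_K$ sending $0$ to $[a_p]$ and $\infty$ to $[a_q]$. Every morphism $\mathbb P^1_K\to X_K$ arises in this way.

A point of $X(k((s)))=X(k[[s]])$ has a \textit{specialization} in $X(k)$, obtained by setting $s=0$.

\begin{lem}\label{newton}
For any morphism $f:\mathbb P^1_{k((s))}\to X_{k((s))}$, the specializations of $f(0)$ and $f(\infty)$ are $R$-equivalent in $X(k)$.
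\end{lem}

\begin{proof}
Represent $f$ by a polynomial
$$f(s,z)=\sum_{i\in I}s^{v_i}b_i(s)z^i,\qquad b_i(s)\in k[[s]]^{n+1},\quad b_i(0)\neq 0.$$
The two specializations are the points $[b_i(0)]$ for $i=\min I$ and $i=\max I$. These indices give the first and last vertices of the Newton polygon, that is, of the lower convex hull of the points $(i,v_i)$. So it suffices to join $[b_p(0)]$ to $[b_q(0)]$ in $X$ whenever $(p,v_p)$ and $(q,v_q)$, $p<q$, are the ends of an edge.

The equation of this edge provides integers $\alpha>0$, $\beta$, $\delta$ such that the numbers $w_i=\alpha v_i+\beta i-\delta$ are all nonnegative, and vanish exactly for the points on the edge. The equations of $X$ are homogeneous with coefficients in $k$, so they are still satisfied by
$$s^{-\delta}f(s^\alpha,s^\beta z)=\sum_{i\in I}s^{w_i}b_i(s^\alpha)z^i.$$
At $s=0$ this becomes $\sum_{w_i=0}b_i(0)z^i=b_p(0)z^p+\cdots+b_q(0)z^q$, which defines the required morphism $\mathbb P^1_k\to X$.
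\end{proof}

\subsection{Rational points on $M_{0,2}(X,e)$}

\begin{lem}\label{h90}
Let $K$ be an extension of $k$ and let $m\in M_{0,2}(X,e)(K)$. There is a $K$-morphism $\mathbb P^1_K\to X_K$ sending $(0,\infty)$ to $ev_2(m)$.
\end{lem}

\begin{proof}
Represent $m$ by a morphism $f$ over $\bar K$. As $f$ is not constant, the scalars $\nu$ with $f(\nu z)=f(z)$ form a finite group $\mu_\ell$. Thus $f(z)=g(z^\ell)$, where $g$ has the same values as $f$ at $0$ and $\infty$, and $g(\lambda z)=g(z)$ only for $\lambda=1$.

Each $\sigma\in\mathrm{Gal}(\bar K/K)$ fixes $m$, so ${}^\sigma\! f(z)=f(\nu z)$ for some $\nu$. Hence ${}^\sigma\! g(z)=g(\lambda_\sigma z)$ for a unique $\lambda_\sigma\in\bar K^*$. By uniqueness, $\lambda_{\sigma\tau}=\lambda_\sigma\,\sigma(\lambda_\tau)$, and $\lambda_\sigma=1$ when $\sigma$ fixes the coefficients of $g$. Hilbert's Theorem 90 gives $c\in \bar K^*$ with $\lambda_\sigma=c/\sigma(c)$ for all $\sigma$. Then $g(cz)$ is Galois invariant, so it is defined over $K$.
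\end{proof}

We also need the standard fact that a smooth point can be moved along a curve into any dense open set.

\begin{lem}\label{curve}
Let $v$ be a smooth $k$-point of a $k$-variety $V$, and let $U\subset V$ be a dense open subset. There exist a connected curve $\Gamma$, \'etale over $\mathrm{Spec}\,k[s]$, a point $o\in\Gamma(k)$ above $s=0$, and a morphism $\gamma:\Gamma\to V$ with $\gamma(o)=v$ and $\gamma(\Gamma\setminus\{o\})\subset U$. In particular, $\hat{\mathcal O}_{\Gamma,o}=k[[s]]$, and $k(\Gamma)$ is a subfield of $k((s))$ which is finite over $k(s)$.
\end{lem}

\begin{proof}
After shrinking $V$ around $v$, choose an \'etale morphism $V\to\mathbb A^d_k$ sending $v$ to $0$. Some nonzero polynomial $F$ vanishes on the image of $V\setminus U$. Pick $w\in k^d$ with $F(w)\neq 0$ and pull $V$ back along $s\mapsto sw$. Take the connected component of $o=(0,v)$, and remove the finitely many points other than $o$ at which $F(sw)=0$.
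\end{proof}

\begin{proof}[Proof of Proposition \ref{family}]
Apply Lemma \ref{curve} to $y$ and to the open set $\pi^{-1}(M_{0,2}(X,e))$. We get a $k((s))$-point $m$ of $M_{0,2}(X,e)$ such that $ev_2(m)$ specializes to $(P,Q)$. By Lemma \ref{h90}, $ev_2(m)=(f(0),f(\infty))$ for a morphism $f$ defined over $k((s))$. Now apply Lemma \ref{newton}.
\end{proof}

\section{Proof of the theorem}\label{s3}

From now on $k$ is the function field of a complex curve or $\mathbb C((t))$. We use the following result, due to Graber, Harris and Starr \cite{GHS} in the first case; for the second see \cite[7.5]{CT}.

\begin{theo}\label{ghs}
Every smooth projective rationally connected $k$-variety has a $k$-point.
\end{theo}

\begin{lem}\label{lift}
Let $h:Y\to T$ be a morphism of projective $k$-varieties. Suppose that its geometric fibres over a dense open subset $U\subset T$ are smooth and rationally connected. Then every smooth $k$-point $x$ of $T$ is the image of a $k$-point of $Y$.
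\end{lem}

\begin{proof}
Let $\gamma:\Gamma\to T$ be the curve given by Lemma \ref{curve} for $x$ and $U$.

\medskip
\textit{Suppose that $k$ is a finite extension of $\mathbb C(t)$.} The field $\bigcup_N k((s^{1/N}))$ contains both $k(\Gamma)$ and $\Omega=\bigcup_N\mathbb C((s^{1/N}))$. Let $L$ be their compositum. As $k(\Gamma)$ is finite over $\mathbb C(s,t)$ and $s\in\Omega$, the field $L$ is finite over $\Omega(t)$. By Puiseux's theorem $\Omega$ is algebraically closed; having the cardinality of $\mathbb C$, it is isomorphic to $\mathbb C$. So Theorem \ref{ghs} holds over $L$.

The fibre of $h$ over the point $\mathrm{Spec}\,L\to\mathrm{Spec}\,k(\Gamma)\to U$ therefore has an $L$-point. Its finitely many coordinates lie in some $k((s^{1/N}))$. As $Y$ is projective, it extends to a $k[[s^{1/N}]]$-point, whose specialization is a $k$-point of $Y$ above $\gamma(o)=x$.

\medskip
\textit{Suppose that $k=\mathbb C((t))$.} By the inverse function theorem, $o$ is a $t$-adic limit of other points of $\Gamma(k)$. So $x$ is a limit of points $x_N\in U(k)$, and by Theorem \ref{ghs} we have $x_N=h(y_N)$ with $y_N\in Y(k)$.

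Embed $Y$ and $T$ in projective spaces, and let $F_j$ be bihomogeneous equations for the graph of $h$, with coefficients in $\mathbb C[[t]]$. We may assume that all our points have coordinates in $\mathbb C[[t]]$, that $x_N\equiv x \pmod{t^N}$, and that each $y_N$ has a coordinate equal to $1$. Passing to a subsequence, we may assume that this is always the same coordinate, say the first. We have $F_j(y_N,x)\equiv 0\pmod{t^N}$.

Now let $y=(1,\sum_l c_{1l}t^l,\sum_l c_{2l}t^l,\ldots)$ have indeterminate coefficients. The coefficients of the series $F_j(y,x)$ belong to the polynomial ring $A=\mathbb C[c_{il}]$. Any finite number of them have a common zero, given by $y_N$ for $N$ large. Hence they all lie in a maximal ideal $\mathfrak m$. The field $A/\mathfrak m$ has at most countable dimension over $\mathbb C$, so it equals $\mathbb C$: a transcendental element $\xi$ would give uncountably many linearly independent elements $1/(\xi-a)$. The images of the $c_{il}$ in $A/\mathfrak m$ define a $k$-point of $Y$ above $x$.
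\end{proof}

The last paragraph is the well-known easy case of Greenberg's theorem \cite{Gr}, in which the residue field is $\mathbb C$.

\begin{proof}[Proof of Theorem \ref{main}]
Take one component $M$ as in Definition \ref{rsc}, with its reduced structure. Let $\pi:Y\to M$ be a projective resolution of singularities and put $h=ev_2\circ\pi$. By generic smoothness, $h$ is smooth over a dense open subset $U$ of $X\times X$. Its general fibre is birational to that of $M\to X\times X$, hence rationally connected. In characteristic zero this property is constant in smooth projective families \cite[IV.3.11]{Ko96}, so it holds for all geometric fibres over $U$.

Let $P$ and $Q$ be smooth $k$-points of $X$. By Lemma \ref{lift}, $(P,Q)=h(y)$ for some $y\in Y(k)$. By Proposition \ref{family}, $P$ and $Q$ are $R$-equivalent.

Assume now that $X$ is smooth. It is rationally connected, because $M\cap M_{0,2}(X,e)$ dominates $X\times X$. So it has a $k$-point $P$ by Theorem \ref{ghs}, and (i) follows.

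We deduce (ii) by the usual norm argument, as in \cite{Pi}. Let $x$ be a closed point of $X$ and let $k'=k(x)$. The field $k'$ is of the same kind as $k$, and $X_{k'}$ satisfies Definition \ref{rsc} with the components $M_{k'}$. By (i), a $k'$-point $x'$ above $x$ is $R$-equivalent, hence rationally equivalent, to $P$ on $X_{k'}$. Pushing forward to $X$, we find that $x-[k':k]P$ is rationally trivial. These cycles generate $A_0(X)$.
\end{proof}

\begin{rem}\label{node}
Singular points must be excluded. Let $\theta\in k$ be a nonsquare, let $X$ be the projective cubic $y^2=x^2(x+\theta)$, and let $H$ be its point at infinity. The normalisation $\rho:\mathbb P^1_k\to X$ is given by $u\mapsto(u^2-\theta,\,u(u^2-\theta))$.

A morphism $\mathbb P^1\to X$ of degree $e$ is the composite with $\rho$ of a self-map of $\mathbb P^1$ of degree $e$. These self-maps form an open subset of $\mathbb P^{2e+1}$, and prescribing their values at $0$ and $\infty$ imposes two linear conditions. So $M_{0,2}(X,e)$ is geometrically irreducible and dominates $X\times X$ with unirational general fibre. Its closure shows that $X$ is $k$-rationally simply connected.

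However, the node $P$ has no $k$-point above it, since $\rho^{-1}(P)$ is given by $u^2=\theta$. Thus $P$ is alone in its $R$-equivalence class. Moreover $P$ has even multiplicity in every cycle $\rho_*\mathrm{div}(g)$, so $P-H$ is nonzero in $A_0(X)$.
\end{rem}

\section{Proof of Proposition \ref{ci}}\label{s4}

We use the Tsen--Lang theorem \cite{La}: over $k$, forms of positive degrees have a nontrivial common zero as soon as the number of variables exceeds the sum of the degrees.

Let $P=[p]$ and $Q=[q]$ be $k$-points of $X$. We look for a conic $p+az+wqz^2$ on $X$, with unknowns $a\in k^{n+1}$ and $w\in k$. Let $F$ be one of the equations of $X$, of degree $d$. Expand
$$F(xp+a+yq)=\sum_{i,j}F_{ij}(a)\,x^iy^j.$$
Here $F_{ij}$ is a form of degree $d-i-j$, and $F_{d0}=F_{0d}=0$ because $P$ and $Q$ lie on $X$. For $|l|<d$ put
$$G_l(a,w)=\sum_{j-i=l}F_{ij}(a)\,w^{\min(i,j)},$$
so that
\begin{equation}\label{conic}
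F(z^{-1}p+a+wzq)=\sum_{|l|<d}w^{\max(l,0)}\,G_l(a,w)\,z^l.
\end{equation}
If $w$ is given weight $2$, then $G_l$ is homogeneous of degree $d-|l|$. These degrees add up to $d^2$.

Choose a nonsquare $\theta\in k$ and substitute $w=u_1^2-\theta u_2^2$. As $F$ runs over the equations of $X$, the $G_l$ become forms in the $n+3$ variables $a,u_1,u_2$, and the sum of their degrees is $\sum d_i^2\leq n+2$. They have a nontrivial common zero. Since $\theta$ is not a square, it satisfies $(a,w)\neq(0,0)$.

If $w\neq0$, then by (\ref{conic}) the polynomial $p+az+wqz^2$ satisfies the equations of $X$. As in \ref{poly}, it joins $P$ to $Q$. If $w=0$, then $a\neq0$, and the equations $G_l(a,0)=0$ say that all the $F_{i0}(a)$ and $F_{0j}(a)$ vanish. So $p+az$ and $a+qz$ satisfy the equations of $X$; they join $P$ to $[a]$ and $[a]$ to $Q$. In both cases $P$ and $Q$ are $R$-equivalent.

It remains to see that $X$ has a $k$-point. This is clear if all the $d_i$ are $1$. Otherwise $\sum d_i\leq\sum d_i^2-2\leq n$, and the Tsen--Lang theorem applies to $X$ itself. Thus $X(k)/R=1$. The same holds over every finite extension of $k$, and $A_0(X)=0$ follows by the norm argument of section \ref{s3}. \qed

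\begin{rem}
For $w=0$ the equations $G_l=0$ are those of Starr for a pair of lines \cite[4.3]{Pi}. The same list of degrees appears in Pan's description \cite{Pan} of the space of conics through two general points of a smooth complete intersection. The bound $n+2$ cannot be raised in this generality, as two rational points in $\mathbb P^1_k$ show.
\end{rem}

\end{document}
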